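\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CB}{C_{\mathrm{BHS}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Points of low energy and low discrepancy]{Points of low energy and low discrepancy on the sphere and the real projective plane}
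\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N$ we construct a random set of $N$ points on $\Sph$ that is nearly optimal for the logarithmic energy and for the spherical cap discrepancy at the same time. Its energy equals the three-term Brauchart--Hardin--Saff expansion up to $O(\sqrt N)$, and its discrepancy is $O(N^{-3/4}\log^3N)$. If an energy error $O(\sqrt N\log^5N)$ is allowed, the discrepancy meets Beck's bound $O(N^{-3/4}\sqrt{\log N})$. The set is antipodal when $N$ is even, so the same results hold on $\RP$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This article shows that a single explicit family of random points on the sphere can be almost optimal for two classical measures of good distribution, the logarithmic energy and the spherical cap discrepancy. The two requirements compete. Low energy is obtained from long straight rows of points, and a cap whose boundary runs along such a row has a large discrepancy.

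\subsection{Logarithmic energy}
For $\omega_N=\{x_1,\dots,x_N\}\subset\Sph$ let
\[
\E_{\log}(\omega_N)=-\sum_{i\ne j}\log\|x_i-x_j\|,
\]
and let $m_N$ be the least value of this quantity. Smale's 7th problem \cite{Sm} asks for an efficient construction of sets with energy $m_N+O(\log N)$. B\'etermin and Sandier \cite{BS} proved that
\begin{equation}\label{eq:mN}
m_N=WN^2-\tfrac12N\log N+C_{\log}N+o(N),\qquad W=\tfrac12-\log2,
\end{equation}
for a constant $C_{\log}$ that does not exceed
\[
\CB=2\log2+\frac12\log\frac23+3\log\frac{\sqrt\pi}{\Gamma(1/3)}=-0.055605\dots
\]
Brauchart, Hardin and Saff \cite{BHS} conjectured that
\begin{equation}\label{eq:BHS}
C_{\log}=\CB .
\end{equation}
A computer-assisted proof of \eqref{eq:BHS} is given in the preprint \cite{OAI}; see also \cite{MS}. We need \eqref{eq:BHS} only for Corollary \ref{cor:conj}. We write
\[
\mathscr A(N)=WN^2-\tfrac12N\log N+\CB N .
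\]

\subsection{Discrepancy}
The spherical cap discrepancy is
\[
D(\omega_N)=\sup_{\CC}\left|\frac{\#(\omega_N\cap\CC)}N-\frac{|\CC|}{4\pi}\right|,
\]
where $\CC$ runs over the open caps and $|\cdot|$ denotes area. Beck \cite{Be1,Be2} showed that
\begin{equation}\label{eq:Beck}
cN^{-3/4}\le\inf_{\omega_N}D(\omega_N)\le CN^{-3/4}\sqrt{\log N}.
\end{equation}

\subsection{Earlier constructions}
Beltr\'an, Etayo and L\'opez-G\'omez \cite[Thm.~1.1]{BEL} extended the Diamond ensemble \cite{BE} to every $N$. Their set depends on random parameters. Its expected energy is
\[
WN^2-\tfrac12N\log N+c_\diamond N+O(\sqrt N\log N),\qquad c_\diamond=-0.049222\dots,
\]
and its discrepancy has order $N^{-1/2}$. Kabra et al.\ \cite{K} give a deterministic set whose energy is $\mathscr A(N)+\Theta(N^{2/3})$ under an unproved locality assumption. It lies on $O(\sqrt N)$ parallels, which forces $D\ge cN^{-1/2}$. The same obstruction applies to the points of \cite{BMO}, whose $L^2$ discrepancy has optimal order.

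On the other side, the spherical ensemble attains the upper bound in \eqref{eq:Beck}, but its expected energy exceeds $\mathscr A(N)$ by a multiple of $N$ \cite{AZ}. For the minimizers of the energy, the bound proved in \cite{MM} is $D=O(N^{-1/3})$. We know of no earlier family shown to have both energy at most $\mathscr A(N)+o(N)$ and discrepancy $o(N^{-1/2})$.

\subsection{The real projective plane}
Represent the points of $\RP$ by unit vectors. The projective logarithmic energy of $\omega_N\subset\RP$ is
\[
\E^{\mathbb P}_{\log}(\omega_N)=-\sum_{i\ne j}\log\sqrt{1-\langle x_i,x_j\rangle^2}.
\]
The projective Diamond ensemble \cite[Thm.~1.3]{BEL} has expected energy $(1-\log2)N^2-\frac12N\log N+(c_\diamond-\frac12\log2)N+O(\sqrt N\log N)$.

\subsection{Main results and a question}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For all $N\ge3$ and $1\le T\le\log^5N$ there is an explicit set $X_{N,T}$ of $N$ points on $\Sph$, depending on random parameters and antipodal when $N$ is even, such that
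\begin{equation}\label{eq:mainE}
\Ex\bigl|\E_{\log}(X_{N,T})-\mathscr A(N)\bigr|\le CT\sqrt N
\end{equation}
and, with probability at least $1-1/N$,
\begin{equation}\label{eq:mainD}
D(X_{N,T})\le C\,\frac{\log^3N}{\sqrt T}\,N^{-3/4}.
\end{equation}
Moreover, $D(X_{N,T})\le CN^{-1/2}$ almost surely.
\end{theorem}

By Markov's inequality, the two extreme values of $T$ give the following.

\begin{corollary}\label{cor:ends}
For every $N\ge3$ there are sets $\omega_N,\omega_N'$ of $N$ points on $\Sph$, antipodal when $N$ is even, with
\begin{align*}
\E_{\log}(\omega_N)&=\mathscr A(N)+O(\sqrt N),& D(\omega_N)&=O(N^{-3/4}\log^3N),\\
\E_{\log}(\omega_N')&=\mathscr A(N)+O(\sqrt N\log^5N),& D(\omega_N')&=O(N^{-3/4}\sqrt{\log N}).
\end{align*}
\end{corollary}

By \eqref{eq:BHS} and \eqref{eq:Beck}, neither the linear term of the energy nor the exponent $3/4$ can be improved. For the projective plane we obtain the following statement.

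\begin{theorem}\label{thm:proj}
Let $N\ge2$ and $1\le T\le\log^5(2N)$. The image $X^{\mathbb P}_{N,T}$ of $X_{2N,T}$ in $\RP$ has $N$ points and satisfies
\[
\Ex\Bigl|\E^{\mathbb P}_{\log}(X^{\mathbb P}_{N,T})-(1-\log2)N^2+\tfrac12N\log N-\bigl(\CB-\tfrac12\log2\bigr)N\Bigr|\le CT\sqrt N .
\]
With probability at least $1-1/N$, its discrepancy with respect to the open balls of $\RP$ is at most $CT^{-1/2}N^{-3/4}\log^3N$.
\end{theorem}

Here $\CB-\frac12\log2=-0.40217\dots$, against $-0.39579\dots$ in \cite{BEL}. Together with \eqref{eq:BHS}, our construction also confirms \cite[Conj.~1.5]{BEL}.

\begin{corollary}\label{cor:conj}
For even $N$, the least logarithmic energy of an antipodal set of $N$ points on $\Sph$ is $WN^2-\frac12N\log N+C_{\log}N+o(N)$.
\end{corollary}

Our sets are random, like those of \cite{BEL}, and they do not solve Smale's problem. We also leave open whether the logarithmic trade-off in Theorem \ref{thm:main} is necessary.

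\begin{question}
Are there sets with energy at most $\mathscr A(N)+O(\sqrt N)$ and discrepancy $O(N^{-3/4}\sqrt{\log N})$?
\end{question}

\subsection{Structure of the paper}
Our set is a polycrystal: it consists of pieces of the triangular lattice, each with its own random translation. The orientations of the pieces follow a random walk down a dyadic tree. The steps are small enough for neighbouring pieces to be joined at low cost, and large enough that no circle is aligned with many pieces.

Section \ref{sec:ens} contains the construction and the proof of Theorem \ref{thm:main}. Section \ref{sec:proj} treats the projective plane. Two technical statements are proved in Section \ref{sec:aux}.

Several of the ideas are borrowed. Joining slightly rotated lattices by dislocations is due to Read and Shockley \cite{RS}; see \cite{LL} for a rigorous construction in elasticity and \cite{BG} for crystals on spheres. We smear the charges as in \cite{RoS}. Averaging a lattice count over translations with Parseval's identity goes back to Kendall \cite{Ke}. The final large deviation argument follows Beck \cite{Be2}.

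\section{The polycrystalline ensemble}\label{sec:ens}

We may assume that $N$ is large. For bounded $N$, independent uniform points, or antipodal pairs of them, satisfy Theorem \ref{thm:main}. We work on the sphere $\Sigma$ of radius $R=\sqrt{N/4\pi}$, whose area is $N$. Put
\[
M=\sqrt{N/6},\qquad A=T/\log^2N,\qquad L=2^{-J}M,
\]
where the integer $J$ is defined by $L\le\sqrt{M/A}<2L$. Thus $L=N^{1/4+o(1)}$.

The construction involves a large universal constant $K$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide universal constants. In Lemma \ref{lem:cells}(i), in (P1), and in \eqref{eq:beta} and \eqref{eq:nQ} these constants do not depend on $K$.

We identify $\R^2$ with $\mathbb C$. Let $\Lambda$ be the triangular lattice of covolume one, $\Lambda^*$ its dual and $\TT=\R^2/\Lambda$. Let $G_0$ be the function of mean zero on $\TT$ with $-\Delta G_0=\delta_0-1$, and let $\alpha_0=-{*dG_0}$. Identifying $2$-forms with densities, we have $d\alpha_0=\delta_0-1$.

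\subsection{The cells}
Divide $\Sigma$ into six \emph{faces}, the radial projections of the faces of a cube. On the face $F=\{R(u,v,1)/\sqrt{1+u^2+v^2}:|u|,|v|\le1\}$, and likewise on the others, use the coordinates
\begin{equation}\label{eq:coord}
\frac{3M}{\pi}\arctan\frac{u}{\sqrt{2+u^2}},\qquad \frac M2\,\frac{v\sqrt{2+u^2}}{\sqrt{1+u^2+v^2}} .
\end{equation}
Their Jacobian is $R^2(1+u^2+v^2)^{-3/2}$, so they identify $F$ with a square of side $M$ and preserve area. Up to scaling they form a fixed smooth chart on a neighbourhood of $F$. The coordinate lines are algebraic curves of bounded degree. We write $\dist$ for the distance in the maximum norm of these coordinates; it is comparable to the spherical distance.

A dyadic square of \emph{level} $j$ has side $2^{-j}M$. Let $\Gamma_j$ be the union of the boundaries of these squares. Define
\begin{gather*}
\varepsilon_j=4^{-j}+A2^{-j},\qquad \lambda_j=\max(K,1/\varepsilon_j),\\
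w(x)=\min\Bigl\{L,\ \min_{0\le j\le J}\bigl(\lambda_j+\dist(x,\Gamma_j)\bigr)\Bigr\}.
\end{gather*}
The \emph{cells} are the maximal closed dyadic squares $Q$ whose side $\ell_Q$ is at most $\min_Qw$. An \emph{edge} is a segment of positive length that is the intersection of two cells of $F$. It is \emph{long} if its coordinate length exceeds $K$.

\begin{lemma}\label{lem:cells}
\textup{(i)} We have $K/4<\ell_Q\le L$, and $\ell_Q\le K$ if $Q$ meets $\partial F$. The sides of touching cells differ by a factor at most $2$. Only $O(1)$ cells lie within distance $\max(K,\ell_Q/2)$ of $Q$.

\textup{(ii)} The cells meeting an arc of length $l$ in $F$ satisfy $\sum\ell_Q\lesssim l+L$.

\textup{(iii)} $\sum_Q\log\ell_Q\lesssim T\sqrt N$.
\end{lemma}

\begin{proof}
The function $w$ is $1$-Lipschitz, is at least $K$, and equals $K$ on $\partial F$. Maximality gives $\ell_Q\le w<4\ell_Q$ on $Q$, and (i) follows. For a small constant $c$, an arc of length $cw(x)$ starting at $x$ meets $O(1)$ cells, all of side $\asymp w(x)$. This gives (ii).

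The set $\Gamma_j$ consists of $O(2^j)$ segments of length $M$, and $\lambda_j^{-1}\log\lambda_j\lesssim(j+1)\varepsilon_j$. Hence
\begin{align*}
\sum_Q\log\ell_Q\lesssim\int_F\frac{\log w}{w^2}
&\lesssim\frac{M^2\log L}{L^2}+M\sum_{j=0}^J(j+1)(2^{-j}+A)\\
&\lesssim M(1+A\log^2N).\qedhere
\end{align*}
\end{proof}

\subsection{The random charts}
Fix a positive orthonormal frame at the centre of $F$. Pass it from the centre of each dyadic square to the centres of its four children by parallel transport along geodesics. For a cell $Q$, let $\Pi_Q$ be the Lambert azimuthal equal-area projection about its centre, written in the frame so obtained. Choose the following independent, uniformly distributed parameters:
\begin{itemize}
\item $\xi_P\in[-A2^{-j},A2^{-j}]$ for each dyadic square $P$ of level $j$, $0\le j\le J$;
\item $\eta_Q\in[-1/\ell_Q,1/\ell_Q]$ and $t_Q\in\TT$ for each cell $Q$.
\end{itemize}
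Let $\F$ be the $\sigma$-algebra generated by the $\xi_P$, and put
\[
\bar\theta_Q=\sum_{P\supset Q}\xi_P,\qquad \theta_Q=\bar\theta_Q+\eta_Q,\qquad \Phi_Q=e^{i\theta_Q}\Pi_Q+t_Q .
\]
The chart $\Phi_Q$ takes values in $\TT$, and its zeros in $Q$ form an almost perfect triangular lattice. The next proposition joins these charts. Its proof, which consists of an explicit formula and its analysis, is in Section \ref{sec:glue}.

\begin{proposition}\label{prop:glue}
There is a set $Z$, consisting of the vertices of all cells and one point on each long edge, and, with $\varrho=\dist(\cdot,Z)$, a smooth map $\Phi\colon\{\varrho>K/2\}\to\TT$ with the following properties.
\begin{itemize}
\item[(P1)] $\Phi$ preserves the area form. On $Q$, with covariant derivatives,
\[
\nabla\Phi=e^{i\theta_Q}\nabla\Pi_Q+O(1/\varrho),\qquad\nabla^2\Phi=O(1/\varrho^2),
\]
and $\nabla\Phi$ is within $O(1/\varrho)$ of an isometry.
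\item[(P2)] The point of $Z$ inside an edge depends only on the parameters $\bar\theta,\eta,t$ of the two adjacent cells. The values of $\Phi$ on $Q$ depend only on those of the cells touching $Q$.
\item[(P3)] Adding the same $t\in\TT$ to all the $t_Q$ leaves $Z$ unchanged and replaces $\Phi$ by $\Phi+t$.
\item[(P4)] There is a constant $C_0\ge K$ such that, for each $x\in Q$, unit tangent vector $\tau$ at $x$ and interval of angles $I$,
\[
\Pr\bigl(\varrho(x)>C_0\sqrt{\ell_Q},\ \arg(\nabla\Phi(x)\tau)\in I\bigm|\F\bigr)\lesssim\ell_Q|I| .
\]
\end{itemize}
\end{proposition}

On $Q$ we have $\varrho\le\ell_Q/2$. So, by Lemma \ref{lem:cells}(i), the restriction of $\varrho$ to $Q$ is the distance to a set of $O(1)$ points.

\subsection{The points}
Let
\[
U=\{\varrho>K\},\qquad X_0=\{x\in U:\Phi(x)=0\},\qquad\beta=\Phi^*\alpha_0 .
\]
Since $\varrho\le K/2$ on $\partial F$, the set $U$ stays away from $\partial F$. By (P1), for large $K$ the points of $X_0$ are more than $1/2$ apart. By (P3), almost surely $\Phi$ has no zero on $\partial U$, on the edges, or on any fixed circle.

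Near a lattice point, $\alpha_0$ is $(2\pi)^{-1}d\arg$ plus a bounded form, and a short arc of bounded curvature subtends a bounded angle. Thus every arc $\sigma\subset\overline U$ of bounded curvature that avoids the zeros of $\Phi$ satisfies
\begin{equation}\label{eq:beta}
\Bigl|\int_\sigma\beta\Bigr|\lesssim1+\operatorname{length}(\sigma).
\end{equation}

It remains to fill the complement of $U$. Assign to each face an integer $N_F$ with $|N_F-N/6|<1$ and $\sum N_F=N$, equal on opposite faces if $N$ is even. Call one cell of $F$ its \emph{root}. Put $\iota_Q=N_F-N/6$ for the root and $\iota_Q=0$ for the other cells.

Orient every edge. Below, $\sum_e\pm$ denotes a sum over the edges of $Q$, with the signs given by the orientation of $\partial Q$. There are nonrandom numbers $b_e$ with
\[
|Q|+\iota_Q+\sum_e\pm b_e\in\Z\qquad\text{for every cell }Q .
\]
Indeed, take $b_e=0$ outside a spanning tree of the graph of adjacent cells, and solve from the leaves towards the root. The condition at the root then holds because $N_F\in\Z$. With independent $u_e$ uniform in $[0,1]$, define
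\[
F_e=\int_{e\cap U}\beta,\qquad \widetilde F_e=b_e+\lfloor F_e-b_e+u_e\rfloor .
\]
Then $|\widetilde F_e-F_e|\le1$, and the average of $\widetilde F_e$ over $u_e$ is $F_e$. The number
\[
n_Q=|Q|+\iota_Q+\sum_e\pm\widetilde F_e-\#(X_0\cap Q)
\]
is an integer. Stokes' theorem on $Q\cap U$ and \eqref{eq:beta} give
\begin{equation}\label{eq:nQ}
n_Q=|Q\setminus U|+O(K).
\end{equation}
Since $|Q\setminus U|\asymp K^2$, we can now fix $K$ so large that $n_Q\ge0$. Then $n_Q=O(1)$.

\begin{definition}[Polycrystalline ensemble]
On a face, take $X_0$ together with $n_Q$ independent uniform points of $Q\setminus U$ for each cell $Q$. If $N$ is odd, do this independently on the six faces. If $N$ is even, do it on one face of each opposite pair, and carry the whole construction to the other faces by $x\mapsto-x$. We call the resulting set $X\subset\Sigma$, and put $X_{N,T}=X/R$.
\end{definition}

By construction,
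\begin{equation}\label{eq:count}
\#(X\cap Q)=|Q|+\iota_Q+\sum_e\pm\widetilde F_e .
\end{equation}
Summing over the cells gives $\#X=N$. Each unit ball contains $O(1)$ points of $X$.

\subsection{Proof of the energy bound in Theorem \ref{thm:main}}
The Green function of $\Sigma$ is
\[
\mathscr G(x,y)=\frac1{2\pi}\Bigl(\log\frac R{\|x-y\|}-W\Bigr).
\]
For a density $\nu$ of total mass zero, let
\[
\|\nu\|_*=\Bigl(\iint\mathscr G\,\nu\,\nu\Bigr)^{1/2}=\sup\Bigl\{\int\nu\varphi:\|\nabla\varphi\|_2\le1\Bigr\}.
\]
Fix a smooth radial probability density $\mu$ supported in $|z|\le1/10$. Put
\[
G=G_0*\mu,\qquad \alpha=-{*dG},\qquad \mathscr W=\int_\TT|\nabla G|^2=\int G\mu .
\]
Let $\mu_x$ be the image of $\mu$ under the exponential map at $x$, and let $\nu=\sum_{x\in X}\mu_x-1$.

\begin{lemma}\label{lem:smear}
Almost surely $\|\nu\|_*^2=N\mathscr W+O(T\sqrt N)$.
\end{lemma}

\begin{proof}
Here $U$, $\varrho$ and $\Phi$ refer to all six faces. Write $\mathscr R=T\sqrt N$ and $\varrho_*=\max(\varrho,1)$. By Lemma \ref{lem:cells}(iii),
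\begin{equation}\label{eq:rho}
\int_\Sigma\varrho_*^{-2}+\sum_{x\in X}\varrho_*(x)^{-2}\lesssim\mathscr R .
\end{equation}
Let $V_s$ be the spherical $s$-neighbourhood of $\Sigma\setminus U$. On $V_3$ we have $\varrho_*\asymp1$. Call a point of $X$ \emph{regular} if it lies outside $V_2$.

Take a smooth cutoff $\zeta$ with bounded gradient, supported in $U$ and equal to $1$ outside $V_1$. Put $h=\zeta\cdot(G\circ\Phi)$. We estimate the three terms of the identity
\begin{equation}\label{eq:three}
\|\nu\|_*^2=2\int\nu h-\int|\nabla h|^2+\|\nu+\Delta h\|_*^2 .
\end{equation}

\emph{Step 1: $\int|\nabla h|^2=N\mathscr W+O(\mathscr R)$.}
A fixed smooth function $f$ of mean zero on $\TT$ equals $d\vartheta$ for a smooth $1$-form $\vartheta$. Since $\Phi$ preserves area, every smooth $a$ supported in $U$ satisfies
\begin{equation}\label{eq:avg}
\Bigl|\int a\,(f\circ\Phi)\Bigr|=\Bigl|\int da\wedge\Phi^*\vartheta\Bigr|\lesssim\int|\nabla a| .
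\end{equation}
The function $G$ is invariant under rotation by $\pi/3$, so $\int_\TT\partial_pG\,\partial_qG=\frac12\mathscr W\delta_{pq}$. Apply \eqref{eq:avg} with $f=\partial_pG\,\partial_qG-\frac12\mathscr W\delta_{pq}$ and $a=\zeta^2\langle\nabla\Phi^p,\nabla\Phi^q\rangle$, for which $|\nabla a|\lesssim\varrho_*^{-2}$. This gives
\[
\int|\nabla h|^2=\frac{\mathscr W}2\int\zeta^2|\nabla\Phi|^2+O(\mathscr R).
\]
The singular values of $\nabla\Phi$ are $1+O(1/\varrho)$ and have product $1$. Hence $|\nabla\Phi|^2=2+O(\varrho^{-2})$, and the claim follows from \eqref{eq:rho}.

\emph{Step 2: $\int\nu h=N\mathscr W+O(\mathscr R)$.}
By \eqref{eq:avg}, $\int h=O(\mathscr R)$. At a regular point $x$, write $\nabla\Phi(x)$ as an isometry followed by $\id+B$, with $B$ symmetric. Then $B=O(1/\varrho)$, and $\operatorname{tr}B=O(\varrho^{-2})$ because the determinant is $1$. Taylor's formula gives
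\[
\int h\mu_x=\mathscr W+\int\langle\nabla G(z),Bz\rangle\mu(z)\,dz+O(\varrho^{-2}).
\]
By the rotation symmetry, the middle term is a constant multiple of $\operatorname{tr}B$. So $\int h\mu_x=\mathscr W+O(\varrho_*(x)^{-2})$, and this holds trivially at the other points of $X$. Summing over $X$ proves the claim.

\emph{Step 3: $\|\nu+\Delta h\|_*^2\lesssim\mathscr R$.}
Let $\omega_0=\zeta\Phi^*\alpha$. By (P1), $\omega_0+{*dh}=O(1/\varrho_*)$, and therefore $\|\Delta h+d\omega_0\|_*^2\lesssim\mathscr R$.

For regular $x$, let $\widetilde\mu_x$ be the restriction of $\mu\circ\Phi$ to the ball $B(x,1/4)$. For any other $x\in X\cap Q$, let $\widetilde\mu_x$ be the uniform probability density on $B(x,1)\cap Q$. In both cases $\mu_x-\widetilde\mu_x$ has mass zero, is supported in $B(x,1)$ and is $O(1/\varrho_*(x))$. Poincar\'e's inequality on these balls, which have bounded overlap, gives $\|\sum(\mu_x-\widetilde\mu_x)\|_*^2\lesssim\mathscr R$.

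It remains to estimate
\[
q=\sum_{x\in X}\widetilde\mu_x-1-d\omega_0 .
\]
This density is bounded, and it vanishes outside $V_3$ because $d\alpha=\mu-1$. The form $\alpha_0-\alpha$ is supported in $|z|\le1/10$ and has differential $\delta_0-\mu$. Let
\[
\omega=\omega_0+\sum_{x\text{ regular}}\mathbf 1_{B(x,1/4)}\Phi^*(\alpha_0-\alpha).
\]
Then $\omega=\beta$ outside $V_3$, and $\omega=0$ on the boundaries of the faces. By Stokes' theorem and \eqref{eq:count},
\[
\int_Qq=\#(X\cap Q)-|Q|-\int_{\partial Q}\omega=\iota_Q+\sum_e\pm c_e,\qquad c_e=\widetilde F_e-\int_e\omega .
\]
The set $e\cap V_3$ is covered by $O(1)$ segments of bounded length, so $c_e=O(1)$ by \eqref{eq:beta}.

Let $\varphi$ have mean zero and $\|\nabla\varphi\|_2\le1$, and let $\varphi_Q$ be its mean on $Q$. Then
\[
\Bigl|\int q\varphi\Bigr|\lesssim\sum_Q\int_{Q\cap V_3}|\varphi-\varphi_Q|+\sum_{e=Q\cap Q'}|\varphi_Q-\varphi_{Q'}|+\sum_{Q\text{ root}}|\varphi_Q| .
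\]
Recall that $|\varphi(x)-\varphi_Q|\lesssim\int_Q|\nabla\varphi(y)|\,\|x-y\|^{-1}dy$ on $Q$. As $Q\cap V_3$ is covered by $O(1)$ unit balls, the terms of the first sum are $\lesssim\sqrt{\log\ell_Q}\,\|\nabla\varphi\|_{L^2(Q)}$. The same inequality on $\Sigma$ bounds the six terms of the last sum by $O(\sqrt{\log N})$. By Poincar\'e's inequality, the terms of the middle sum are $\lesssim\|\nabla\varphi\|_{L^2(Q\cup Q')}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:cells}(iii) give $\|q\|_*^2\lesssim\mathscr R$. The lemma now follows from \eqref{eq:three}.
\end{proof}

We now remove the smearing. Put
\[
s_\mu=\int|z|^2\mu,\qquad e_\mu=-\frac1{2\pi}\iint\log|z-z'|\,\mu(z)\mu(z').
\]
For $|z|<1$ we have $G_0(z)=-\frac1{2\pi}\log|z|+c_\Lambda+\frac14|z|^2+H(z)$, with $H$ harmonic and $H(0)=0$. Hence
\[
\mathscr W=e_\mu+c_\Lambda+s_\mu/2 .
\]
Kronecker's limit formula and the Chowla--Selberg formula (see \cite{BS}) give, with Dedekind's function $\eta$,
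\[
2\pi c_\Lambda=-\log\Bigl(2\pi(\sqrt3/2)^{1/2}\,|\eta(e^{i\pi/3})|^2\Bigr),\qquad|\eta(e^{i\pi/3})|=\frac{3^{1/8}\Gamma(1/3)^{3/2}}{2\pi}.
\]
Thus $2\pi c_\Lambda+\frac12\log4\pi=\CB$.

Off the diagonal we have $\Delta_y\mathscr G=1/N$. So, for $\|x-y\|\ge1/4$, the mean value formula gives
\[
\iint\mathscr G\mu_x\mu_y=\mathscr G(x,y)+\frac{s_\mu}{2N}+O(N^{-2}).
\]
For closer pairs the same formula holds with an error $O(\log\|x-y\|^{-1})$. Such a pair contains one of the uniformly chosen points. Given the other nearby points, that point has bounded density. These errors therefore have expected sum $O(\sum n_Q)=O(T\sqrt N)$. Finally,
\[
\iint\mathscr G\mu_x\mu_x=e_\mu+\frac{\log R-W}{2\pi}+O(1/N).
\]
Since $\|\nu\|_*^2=\sum_{x,y\in X}\iint\mathscr G\mu_x\mu_y$, Lemma \ref{lem:smear} yields
\[
\E_{\log}(X_{N,T})-WN(N-1)=2\pi\sum_{x\ne y}\mathscr G(x,y)=N(2\pi c_\Lambda-\log R+W)+\mathrm{Error},
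\]
with $\Ex|\mathrm{Error}|\lesssim T\sqrt N$. This is \eqref{eq:mainE}. \qed

\subsection{Proof of the discrepancy bounds in Theorem \ref{thm:main}}
Call a cap $\CC\subset\Sigma$ \emph{generic} if its boundary $\gamma$ has length $|\gamma|\ge1$ and contains no arc of a coordinate line. By B\'ezout's theorem, $\gamma$ then meets any coordinate square in $O(1)$ arcs. Their total length is at most a constant times the side of the square. The geodesic curvature $\kappa\ge0$ of $\gamma$ satisfies $\kappa|\gamma|\le2\pi$.

There is a family consisting of $O(N^3)$ generic caps, $\emptyset$ and $\Sigma$, such that every cap lies between two members whose areas differ by $O(1)$. So it suffices to fix a generic cap and a face, and to prove that
\[
\mathscr D=\#(X\cap F\cap\CC)-|F\cap\CC|
\]
is $O(M)$ almost surely and is $O(\sqrt{M/T}\log^3N)$ with probability $1-O(N^{-10})$.

Let $F_e^\CC=\widetilde F_e$ if $e\subset\CC$, and $F_e^\CC=\int_{e\cap U\cap\CC}\beta$ otherwise. Put
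\[
Y_Q=\#(X\cap Q\cap\CC)-|Q\cap\CC|-\sum_e\pm F_e^\CC .
\]
The edge terms cancel in pairs, so $\mathscr D=\sum_QY_Q$. Stokes' theorem on $Q\cap U\cap\CC$ and \eqref{eq:beta} give
\begin{equation}\label{eq:Y}
Y_Q=\int_{\gamma\cap Q\cap U}\beta+O(1),\qquad|Y_Q|\lesssim\ell_Q .
\end{equation}
We discard the root, at a cost $O(L)$. For the other cells, \eqref{eq:count} shows that $Y_Q=0$ unless $Q$ meets $\gamma$. From now on, sums run over the cells other than the root that meet $\gamma$. By Lemma \ref{lem:cells}(ii),
\begin{equation}\label{eq:sides}
\sum_Q\ell_Q\lesssim|\gamma|+L,\qquad\sum_{Q\subset P}\ell_Q\lesssim2^{-j}M\quad\text{for $P$ of level $j\le J$}.
\end{equation}
Hence $|\mathscr D|\lesssim|\gamma|+L$. This proves the almost sure bound, and allows us to assume $|\gamma|\ge L$.

Condition on $\F$ and $Z$, and average over the common translation in (P3). Since $\Phi$ preserves area, the mean number of points of $X_0$ in a subset of $U$ is its area. Since $\alpha_0$ has mean zero, so do $\widetilde F_e$ and $F_e^\CC$. Consequently $n_Q$ has mean $|Q\setminus U|$, and
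\begin{equation}\label{eq:mean}
\Ex[Y_Q\mid\F]=0 .
\end{equation}
The variance of $Y_Q$ can be as large as $\ell_Q^2$, but only for few orientations. The following lemma is proved in Section \ref{sec:var}.

\begin{lemma}\label{lem:var}
Let $\Upsilon=\log(2+\kappa L^2)$. There are nonrandom $2\pi$-periodic functions $\Psi_Q\ge0$ with
\[
\Ex[Y_Q^2\mid\F]\le\Psi_Q(\bar\theta_Q),\qquad\Psi_Q\lesssim\ell_Q^2,\qquad\int_0^{2\pi}\Psi_Q\lesssim\Upsilon\ell_Q .
\]
\end{lemma}

We next show that the bad orientations do not accumulate along $\gamma$.

\begin{lemma}\label{lem:mart}
The sum $\mathscr V=\sum_Q\Psi_Q(\bar\theta_Q)$ is $O(MT^{-1}\log^5N)$ with probability at least $1-N^{-10}$.
\end{lemma}

\begin{proof}
Let $\F_j$ be generated by the $\xi_P$ of level at most $j$, with $\F_{-1}$ trivial. Let $\mathscr V_j=\Ex[\mathscr V\mid\F_j]$, and let $j_0\ge0$ be the least index with $A2^{-j_0}\le1$. For $j_0-1\le j<J$, averaging over the angle of level $j+1$ gives
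\[
\Ex[\Psi_Q(\bar\theta_Q)\mid\F_j]\lesssim2^jA^{-1}\Upsilon\ell_Q .
\]
By \eqref{eq:sides}, it follows that $\mathscr V_{j_0-1}\le v_0$ for a number $v_0\lesssim\Upsilon|\gamma|(1+1/A)$.

For $j_0\le j\le J$, group the terms of $\mathscr V_j$ according to the square of level $j$ that contains $Q$. These groups are independent given $\F_{j-1}$. Each is at most $b=C\Upsilon M/A$, for a suitable constant $C$. For $j<J$ this follows from the last display and \eqref{eq:sides}. For $j=J$ it follows from $\sum_{Q\subset P}\ell_Q^2\lesssim L^2\le M/A$.

If $0\le\lambda b\le1$ and $0\le y\le b$, then $e^{\lambda y}\le1+\lambda(1+\lambda b)y$. Therefore
\[
\Ex[e^{\lambda\mathscr V_j}\mid\F_{j-1}]\le e^{\lambda(1+\lambda b)\mathscr V_{j-1}} .
\]
Start at $j=J$ with $\lambda=1/(3b(J+1))$ and iterate down to $j_0$. By induction, each of the at most $J+1$ steps multiplies the parameter by at most $1+1/(J+1)$, so it stays below $3\lambda$. Thus $\Ex e^{\lambda\mathscr V}\le e^{3\lambda v_0}$, and with probability at least $1-N^{-10}$,
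\[
\mathscr V\le3v_0+10\lambda^{-1}\log N\lesssim\Upsilon\bigl(|\gamma|+MA^{-1}\log^2N\bigr).
\]
If $\kappa L^2\le1$, then $\Upsilon\lesssim1$ and $|\gamma|\lesssim M$. Otherwise $\Upsilon\lesssim\log N$ and $|\gamma|\le2\pi L^2\lesssim M/A$. In both cases $\mathscr V\lesssim M+MA^{-1}\log^3N\lesssim MT^{-1}\log^5N$.
\end{proof}

Given $\F$, property (P2) shows that $Y_Q$ depends only on the independent choices attached to the cells and edges within distance $K$ of $Q$. By Lemma \ref{lem:cells}(i), we can split the cells into $O(1)$ classes in each of which the $Y_Q$ are conditionally independent. Apply Bernstein's inequality in each class, using \eqref{eq:Y}, \eqref{eq:mean} and Lemmas \ref{lem:var} and \ref{lem:mart}. With probability $1-O(N^{-10})$ we obtain
\[
|\mathscr D|\lesssim\sqrt{\mathscr V\log N}+L\log N\lesssim\sqrt{M/T}\,\log^3N .
\]
This proves \eqref{eq:mainD}. \qed

\section{The polycrystalline ensemble in the real projective plane}\label{sec:proj}

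\subsection{Proof of Theorem \ref{thm:proj}}
Unit vectors satisfy $\|x-y\|\,\|x+y\|=2\sqrt{1-\langle x,y\rangle^2}$. As observed in \cite{BEL}, this implies
\[
\E^{\mathbb P}_{\log}(\omega_N)=\tfrac12\E_{\log}(\omega_N\cup-\omega_N)+N^2\log2 .
\]
The energy bound follows from \eqref{eq:mainE}, because
\[
\tfrac12\mathscr A(2N)+N^2\log2=(1-\log2)N^2-\tfrac12N\log N+\bigl(\CB-\tfrac12\log2\bigr)N .
\]
An open ball other than $\RP$ itself is the injective image of an open cap contained in a hemisphere. So the projective discrepancy is at most $2D(X_{2N,T})$, and \eqref{eq:mainD} applies. \qed

\subsection{Proof of Corollary \ref{cor:conj}}
By Corollary \ref{cor:ends}, the antipodal minimum lies between $m_N$ and $\mathscr A(N)+O(\sqrt N)$. Now use \eqref{eq:mN} and \eqref{eq:BHS}. \qed

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{Proof of Proposition \ref{prop:glue}}\label{sec:glue}
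Unless otherwise stated, derivatives in this subsection are taken in the coordinates \eqref{eq:coord}, and implied constants do not depend on $K$. Near $Q$, the $k$-th derivatives of $\Pi_Q$ and of its inverse are $O(M^{1-k})$ for each fixed $k\ge1$.

Let $e=Q\cap Q'$ be a long edge, of length $\ell$ and with midpoint $o$, where $Q$ is the cell above $e$ or to its right. After a translation and possibly a quarter turn of the coordinates, $e=[0,\ell]\times\{0\}$ and $Q$ lies above $e$. Put
\[
\Pi=e^{i\theta_Q}(\Pi_Q-\Pi_Q(o)),\qquad\Pi'=e^{i\theta_{Q'}}(\Pi_{Q'}-\Pi_{Q'}(o)).
\]

\begin{lemma}\label{lem:close}
Within distance $10\ell$ of $o$ we have $|\nabla^k(\Pi'-\Pi)|\lesssim\ell^{-k}$ for $k=0,1,2$.
\end{lemma}

\begin{proof}
Let $j\ge1$ be the least index with $e\subset\Gamma_j$. Then $Q$ and $Q'$ lie in the same square of level $j-1$. Transport the frame of $Q$ along the geodesic to the centre of $Q'$. The result differs from the frame of $Q'$ by the holonomy of a loop of length $O(2^{-j}M)$, which is a rotation by $O(4^{-j})$.

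If $j\le J$, then $|\bar\theta_Q-\bar\theta_{Q'}|\le4A2^{-j}$. Also $K<\ell\le\lambda_j$, which forces $\varepsilon_j\le1/\ell$. If $j>J$, then $\bar\theta_Q=\bar\theta_{Q'}$ and $4^{-j}\le L^2/M^2\le1/\ell$. In both cases the two frames, rotated by $-\theta_Q$ and $-\theta_{Q'}$, are parallel up to an angle $O(1/\ell)$.

On the unit sphere, consider the transition map between two Lambert projections with parallel frames, the second centred at the point with coordinate $c$. It is a smooth odd function of $(z,c)$ with linear part $z-c$. After scaling to $\Sigma$, its difference from $z-c$ therefore has $k$-th derivatives $O(\ell^{3-k}/R^2)=O(\ell^{-k})$ for $|z|,|c|\lesssim\ell$. The lemma follows from the chain rule and $\Pi(o)=\Pi'(o)$.
\end{proof}

\subsubsection*{Two transition maps}
For $v\in\R^2$ let $f_v=\Pi^{-1}\circ(\Pi'+v)$. This map preserves area. If $v$ lies in the coset $\Phi_{Q'}(o)-\Phi_Q(o)$ of $\Lambda$, then
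\begin{equation}\label{eq:match}
\Phi_Q\circ f_v=\Phi_{Q'} .
\end{equation}
Let $v_\pm$ be the point of this coset nearest to $\mp C_1e^{i\bar\theta_Q}\partial_2\Pi_Q(o)$, where $C_1$ is a large constant, and let $f_\pm=f_{v_\pm}$. By Lemma \ref{lem:close},
\[
f_\pm-\id=\mp(0,C_1)+O(1+C_1/K).
\]
We fix $C_1$, and take $K$ large, so that the error is at most $C_1/2$. The same lemma gives $|\nabla^k(f_\pm-\id)|\lesssim\ell^{-k}$ for $k\le2$.

Write $f_\pm(x,y)=(x',y')$. Then $(x,y')$ are coordinates, and $(y-y')\,dx+(x'-x)\,dy'$ is a closed form. So $f_\pm$ has a generating function $S_\pm$ on $[-\ell,2\ell]\times[-\ell,\ell]$. That is, $f_\pm$ is given by
\begin{equation}\label{eq:gen}
y=y'+\partial_1S(x,y'),\qquad x'=x+\partial_2S(x,y')
\end{equation}
with $S=S_\pm$. We have $|\nabla^kS_\pm|\lesssim\ell^{1-k}$ for $1\le k\le3$, and $C_1/2\le\pm\partial_1S_\pm\le2C_1$. Normalize by $S_+(0,0)=S_-(\ell,0)=0$. There is then a unique $s\in[\ell/5,4\ell/5]$ with
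\begin{equation}\label{eq:s}
S_+(s,0)=S_-(s,0).
\end{equation}
The point $(s,0)$ is the point of $Z$ inside $e$. Let $\varrho_e\ge\varrho$ be the distance to the three points $(0,0)$, $(s,0)$ and $(\ell,0)$.

\subsubsection*{The interpolation}
Fix a smooth function $\psi\colon\R\to[0,1]$ that equals $1$ on $[-1/4,1/4]$ and is supported in $(-1/2,1/2)$. Let
\[
\chi(x,y)=\psi\Bigl(\frac yx\Bigr)\psi\Bigl(\frac y{\ell-x}\Bigr)\quad\text{for }0<x<\ell,
\]
and let $\chi=0$ elsewhere. Fix also a smooth function $\chi_0$ on $\R^2\setminus\{0\}$, homogeneous of degree zero, that equals $1$ for $x\le-|y|$ and $0$ for $x\ge|y|$. With $\chi_s(x,y)=\chi_0(x-s,y)$, define
\begin{equation}\label{eq:S}
S=\chi\,\bigl(\chi_sS_++(1-\chi_s)S_-\bigr).
\end{equation}
Within distance $\ell/100$ of the three points, $S$ equals respectively
\[
\chi S_+,\qquad S_-+\chi_s(S_+-S_-),\qquad\chi S_- .
\]
In each case the singular cutoff multiplies a function that vanishes at the singular point. Hence $|\nabla^kS|\lesssim\varrho_e^{1-k}$ for $1\le k\le3$.

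Let $C_2$ be a universal bound for $|\nabla S|$, and let $K$ be large. If $\varrho_e(x,y)>K/2$, the map $y'\mapsto y-\partial_1S(x,y')$ is a contraction of $[y-C_2,y+C_2]$. So \eqref{eq:gen} defines a smooth area-preserving map $g(x,y)=(x',y')$ on $\{\varrho_e>K/2\}$, and
\begin{equation}\label{eq:g}
|\nabla^k(g-\id)|\lesssim\varrho_e^{-k},\qquad k=0,1,2 .
\end{equation}

Consider the triangle $\triangle_e=\{0\le y\le\frac12\min(x,\ell-x)\}\subset Q$. Near its slanted sides $S=0$, so $g=\id$. Near a point of its base with $\varrho_e>K/2$ we have $\chi=1$ and $\chi_s\in\{0,1\}$ at $(x,y')$, so $g=f_+$ or $g=f_-$. The triangles of different edges meet only at vertices of cells. Define
\[
\Phi=\Phi_Q\circ g\ \text{ on each triangle }\triangle_e\subset Q,\qquad\Phi=\Phi_Q\ \text{ on the rest of }Q .
\]
By \eqref{eq:match}, $\Phi$ is smooth across the long edges where $\varrho>K/2$. The other edges lie in $\{\varrho\le K/2\}$.

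\subsubsection*{Proof of \textup{(P1)}--\textup{(P3)}}
By \eqref{eq:g}, $|\nabla^k(\Phi-\Phi_Q)|\lesssim\varrho^{-k}$ for $k=1,2$. The same holds for covariant derivatives, because the Christoffel symbols are $O(1/M)$. Within distance $O(\ell_Q)$ of $Q$, the differential of $\Pi_Q$ is an isometry up to $O(\ell_Q^2/R^2)$, and its covariant Hessian is $O(\ell_Q/R^2)$. Since $\ell_Q^3\le R^2$, this gives (P1). Property (P2) is clear from the construction. Property (P3) holds because $v_\pm$ depend on the translations only through $t_{Q'}-t_Q$.

\subsubsection*{Proof of \textup{(P4)}}
If $x$ lies in no triangle, the angle is $\eta_Q$ plus an $\F$-measurable quantity, and the claim is clear.

Let $x\in\triangle_e$. Given $\F$, the pair $(v_+,v_-)$ is a function of the coset $\Phi_{Q'}(o)-\Phi_Q(o)$, which is uniform and independent of $(\eta_Q,\eta_{Q'})$. Fix $v_\pm$ and $\eta_{Q'}-\eta_Q$, and let $\theta=\theta_Q$ run over its admissible interval, of length $O(1/\ell)$. The maps $f_\pm$ then depend on $\theta$ only through $e^{-i\theta}v_\pm$. Hence $|\partial_\theta\nabla^kS_\pm|\lesssim\ell^{1-k}$ for $0\le k\le2$, and \eqref{eq:s} gives $|\partial_\theta s|\lesssim\ell$. Differentiating \eqref{eq:S} and then \eqref{eq:gen}, we get
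\[
|\partial_\theta\nabla^kS|\lesssim\ell\varrho_e^{-k}\quad(k=1,2),\qquad|\partial_\theta g|\lesssim\ell/\varrho_e,\qquad|\partial_\theta\nabla g|\lesssim\ell/\varrho_e^2 .
\]
The point $s$ moves by $O(1)$ in total. Take $C_0$ large. If $\varrho_e(x)>C_0\sqrt\ell$ for one value of $\theta$, then $\varrho_e(x)>\frac12C_0\sqrt\ell$ for all of them. In that case
\[
\arg(\nabla\Phi(x)\tau)=\theta+\arg\bigl(\nabla(\Pi_Q\circ g)(x)\tau\bigr)
\]
has derivative in $[1/2,3/2]$ with respect to $\theta$. So it lies in $I$ for a set of $\theta$ of measure at most $2|I|$. The pair $(\eta_Q,\eta_{Q'}-\eta_Q)$ has density $O(\ell^2)$, and its second entry ranges over an interval of length $O(1/\ell)$. The probability is therefore $O(\ell|I|)$. \qed

\subsection{Proof of Lemma \ref{lem:var}}\label{sec:var}
Write
\[
\ell=\ell_Q,\qquad r=\min(\ell,\kappa^{-1/2}),\qquad a=1+\kappa\ell^2 .
\]
Thus $(\ell/r)^2\le a$, and $\kappa\ell\le2\pi$ because $|\gamma|\ge L$. For every $y>0$, the set $\gamma\cap Q\cap\{\varrho\le y\}$ consists of $O(1)$ arcs of total length $O(y)$. Let $\sigma=\gamma\cap Q\cap\{\varrho>C_0\sqrt\ell\}$. By \eqref{eq:beta} and \eqref{eq:Y},
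\[
Y_Q=\int_\sigma\beta+O(\sqrt\ell).
\]

Let $\tau$ be the unit tangent of $\gamma$, directed so that the signed curvature is $\kappa$, and let $\phi=\arg(\nabla\Phi\,\tau)$. The set $\gamma\cap Q$ lies in an arc of length $O(\ell)$. On that arc, $\arg(\nabla\Pi_Q\tau)$ ranges over a nonrandom interval $H$ of length $O(\kappa\ell+1/\ell)=O(\ell/r^2)$. By (P1), on $\sigma$ we have
\begin{equation}\label{eq:phi}
\phi\in\bar\theta_Q+H+O(1/\varrho),\qquad\phi'=\kappa|\nabla\Phi\,\tau|^{-2}+O(\varrho^{-2}).
\end{equation}

For $k\in\Lambda^*\setminus\{0\}$ put $\phi_k=\phi-\arg k$ and
\[
I_k=\int_{\Phi(\sigma)}e^{2\pi i\langle k,z\rangle}\sin\phi_k\,|dz| .
\]
The $k$-th Fourier coefficient of $G_0$ is $(2\pi|k|)^{-2}$. So the $k$-th coefficient of $t\mapsto\int_\sigma(\Phi+t)^*\alpha_0$ has modulus $|I_k|/(2\pi|k|)$, and the mean of this function is zero. By (P3) and Parseval's identity,
\begin{equation}\label{eq:pars}
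\Ex[Y_Q^2\mid\F]\lesssim\ell+\sum_{k\ne0}|k|^{-2}\,\Ex\bigl[|I_k|^2\bigm|\F\bigr].
\end{equation}

The phase $\langle k,z\rangle$ has derivative $|k|\cos\phi_k$ along the curve. For $0<\epsilon\le1$, split the integrand with the cutoff $\psi(\epsilon^{-1}\cos\phi_k)$ and integrate by parts. This shows that any subarc of $\sigma$ contributes to $I_k$ at most a constant times
\begin{equation}\label{eq:osc}
\operatorname{length}\{|\cos\phi_k|\le\epsilon\}+\frac1{|k|}\Bigl(\frac1\epsilon+\int_{|\cos\phi_k|\ge\epsilon/4}\frac{|d\phi|}{\cos^2\phi_k}\Bigr),
\end{equation}
where both sets are taken within that subarc. We use \eqref{eq:osc} in two ways.

\subsubsection*{A bound for every realization}
Let $\delta$ be the distance from $\bar\theta_Q+H$ to $\arg k+\pi/2+\pi\Z$. Let $C_3$ be a large constant.

For $y\lesssim r$, the part of $\sigma$ where $y<\varrho\le2y$ has length $O(y)$, and $|\phi'|\lesssim y^{-2}$ on it. Its contribution is always $O(y)$. If $y\delta$ is large, then $|\cos\phi_k|\gtrsim\delta$ there, and \eqref{eq:osc} with $\epsilon$ a small multiple of $\delta$ gives $O(1/\delta)$. So the contribution is $O(y/(1+y\delta))$.

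The part where $\varrho>C_3r$ is empty unless $r=\kappa^{-1/2}$. On it, $\phi'\asymp\kappa$ by \eqref{eq:phi}, and $\phi$ varies by $O(1)$. So the length in \eqref{eq:osc} is $O(\epsilon/\kappa)$ and the integral is $O(1/\epsilon)$. Take $\epsilon=1/r$, or a small multiple of $\delta$ if $r\delta$ is large. This gives $O(r/(1+r\delta))$. Altogether,
\[
|I_k|\lesssim B_k(\bar\theta_Q):=\sum_{1\le2^i\le r}\frac{2^i}{1+2^i\delta}.
\]
For $p\in\{3/2,2\}$, Minkowski's inequality and a geometric sum give
\begin{equation}\label{eq:B}
\int_0^{2\pi}B_k^p\lesssim r^p|H|+r^{p-1}\lesssim\ell r^{p-2}.
\end{equation}

\subsubsection*{A gain at high frequencies}
Let $|k|>a^4$ and $u=(a/|k|)^{1/5}<1$. The part of $\sigma$ where $\varrho\le u\ell$ contributes $O(u\ell)$. On the rest, $\int|d\phi|\lesssim a/(u^2\ell)$ by \eqref{eq:phi}. Apply \eqref{eq:osc} there with $\epsilon=u/\ell$. By (P4), the first term has conditional mean $O(\ell^2\epsilon)=O(u\ell)$. The second term is $O(a\ell/(|k|u^4))=O(u\ell)$. Hence $\Ex[|I_k|\mid\F]\lesssim u\ell$, and
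\[
\Ex\bigl[|I_k|^2\bigm|\F\bigr]\lesssim B_k\min(B_k,u\ell)\le B_k^{3/2}\,\ell^{1/2}(a/|k|)^{1/10}.
\]

\subsubsection*{Conclusion}
By \eqref{eq:Y} and \eqref{eq:pars}, we may take for $\Psi_Q$ a constant times the minimum of $\ell^2$ and
\[
\ell+\sum_{0<|k|\le a^4}\frac{B_k^2}{|k|^2}+\sum_{|k|>a^4}\frac{B_k^{3/2}\,\ell^{1/2}}{|k|^2}\Bigl(\frac a{|k|}\Bigr)^{1/10}.
\]
By \eqref{eq:B}, the first sum has integral $O(\ell\log2a)$. The second has integral
\[
O\bigl(\ell\,(\ell/r)^{1/2}a^{-3/10}\bigr)=O\bigl(\ell a^{1/4-3/10}\bigr)=O(\ell).
\]
Since $\log2a\lesssim\Upsilon$, the lemma follows. \qed

\end{document}
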